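\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cp}{\mathbin{\square}}
\DeclareMathOperator{\Tr}{Tr}
\title{Graphs with three distinct distance eigenvalues:\\valencies, transmissions and convex subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
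\begin{abstract}
De Caen asked whether a connected graph with three distinct adjacency eigenvalues has at most three distinct valencies. We settle the corresponding question for the distance matrix: a connected graph with three distinct distance eigenvalues can have arbitrarily many distinct valencies and, at the same time, arbitrarily many distinct transmissions. More strongly, every $\ell_1$-graph is a convex subgraph of such a graph, with middle eigenvalue zero, and a bipartite $\ell_1$-graph has a bipartite host. Koolen, Hayat and Iqbal asked which graphs have three distinct distance eigenvalues with middle eigenvalue zero. We characterize the bipartite ones by a design condition and one Diophantine equation, and we determine their convex subgraphs. A bipartite example of diameter $d$ has at most $d+1$ distinct transmissions, and this is attained for every sufficiently large $d$. The proof turns the spectral condition into an identity for a covariance matrix, solves that identity with vertex weights, and realizes the weights exactly by isometric subgraphs of Hamming graphs.
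\end{abstract}

\noindent\textbf{Keywords.} Distance matrix; three distinct eigenvalues; transmission; $\ell_1$-graph; partial cube.
\par\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 05C50, 05C12, 05B15.

\section{Introduction}
Graphs in this paper are finite, simple and undirected. We identify a set of vertices with the subgraph that it induces.

Let $\Gamma$ be a connected graph with distance matrix $D=(d(u,v))$. The eigenvalues of $D$ are the \emph{distance eigenvalues} of $\Gamma$, and the row sum $\Tr(u)=\sum_vd(u,v)$ is the \emph{transmission} of $u$. A subgraph is \emph{isometric} if it contains some shortest path of $\Gamma$ between any two of its vertices, and \emph{convex} if it contains all such paths. An \emph{$\ell_1$-graph} is a connected graph whose metric embeds isometrically in $\ell_1$. A \emph{partial cube} is an isometric subgraph of a hypercube.

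A small number of eigenvalues tends to force regularity. Van Dam and Haemers~\cite{DH} showed that a connected graph with three distinct Laplacian eigenvalues has at most two valencies. De Caen asked whether three distinct adjacency eigenvalues allow more than three valencies; see~\cite{DKX,GY}. Van Dam, Koolen and Xia~\cite{DKX} constructed connected graphs with four adjacency eigenvalues and arbitrarily many valencies, and noted that the same question arises for other matrices of a graph.

For the distance matrix, Aalipour et al.~\cite{Aal} gave examples with few eigenvalues that lack regularity properties. Koolen, Hayat and Iqbal~\cite{KHI} developed the theory for exactly three eigenvalues. Their Problem~6.1 asks for the connected graphs with three distinct distance eigenvalues of which the middle one is zero. We denote this class by $\Z$; it contains the hypercubes of dimension at least two, and it has been studied further by O~\cite{O}. Two nonregular, nonbipartite graphs with three distinct distance eigenvalues, of orders $36$ and $55$ and of diameter two, were found by Hayat, Javaid and Koolen and by O; see~\cite[Section~1]{HK}. Hayat and Khan~\cite{HK} recently obtained the first infinite nonregular, nonbipartite family, by deleting a Reed--Muller code from a halved cube. In each of their graphs all transmissions are equal. Since transmissions are to $D$ what valencies are to the adjacency matrix, the distance version of de Caen's question has two forms.

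\begin{question}\label{q:main}
Is the number of distinct valencies, or the number of distinct transmissions, bounded for connected graphs with exactly three distinct distance eigenvalues?
\end{question}

Neither number is bounded. This remains true within $\Z$, and even after a convex subgraph has been prescribed.

\begin{theorem}\label{thm:main}
Let $G$ be an $\ell_1$-graph and let $k$ be a positive integer. There is a graph $\Gamma\in\Z$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $G$ is a convex subgraph of $\Gamma$.
\item $\Gamma$ has at least $k$ distinct valencies.
\item $\Gamma$ has at least $k$ distinct transmissions.
\end{enumerate}
One can always take $\Gamma$ nonbipartite. If $G$ is bipartite, one can also take $\Gamma$ bipartite.
\end{theorem}

The theorem also bears on the problem of Koolen, Hayat and Iqbal. Theorem~\ref{thm:bipartite} characterizes the bipartite members of $\Z$, and Corollary~\ref{cor:convex} identifies their convex subgraphs as the partial cubes. Corollary~\ref{cor:sharp} gives the sharp bound on their number of transmissions in terms of the diameter. By Corollary~\ref{cor:count}, for infinitely many $n$ there are at least $2^{n/(\log_2n)^8}$ of them on $n$ vertices. We do not classify the nonbipartite members of $\Z$, and our results do not decide de Caen's question for the adjacency matrix.

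The argument is in three parts. We first place the vertices on a sphere and express membership of $\Z$ as an identity between their mean and covariance. The transmissions are nonconstant exactly when the mean is nonzero. We then solve this identity with positive vertex weights on a product of a halved cube and cocktail party graphs, using a Pell equation to make the weights rational. Finally, Theorem~\ref{thm:weights} replaces each weighted vertex by a subset of a Hamming graph, without introducing detours or unwanted correlations. In the bipartite case every coordinate must have the same bias, and we use a separate deletion argument.

Several ingredients come from earlier work. Spherical representations of graph metrics are standard; see Koolen and Shpectorov~\cite{KS} and Deza and Laurent~\cite{DL}. Deleting a code while preserving distances and second moments is the idea of Hayat and Khan~\cite{HK}, which Lemma~\ref{lem:fibres} extends to partial fibres. Down-closed families give isometric subgraphs in the daisy cubes of Klav\v zar and Mollard~\cite{KM}, and Lemma~\ref{lem:chain} uses the same observation. The additional point here is exact control of a nonuniform distribution.

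Sections~\ref{sec:prelim}--\ref{sec:proof} contain the proof of Theorem~\ref{thm:main}. The consequences for bipartite graphs are drawn in Section~\ref{sec:consequences}, and Section~\ref{sec:questions} lists some questions left open.

\section{Isometric subgraphs and spherical representations}\label{sec:prelim}
We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector. Distances in a Cartesian product $F\cp B$ are sums of distances in the factors. For $\Gamma\subseteq F\cp B$ and $y\in B$, the \emph{fibre} of $\Gamma$ over $y$ is $\{v:(v,y)\in\Gamma\}$. If $\Gamma$ is isometric, a shortest path between two vertices over $y$ never changes its second coordinate. Thus every nonempty fibre is a convex subgraph of $\Gamma$.

The Hamming graph $K_m^j$ is the $j$th Cartesian power of $K_m$, and $Q_j=K_2^j$ has vertex set $\F_2^j$. For a binary word $u$, let $|u|$ be its weight and put $\chi_i(u)=(-1)^{u_i}$. The halved cube $\frac12Q_h$ consists of the words of even weight, two being adjacent when they differ in two places. The cocktail party graph $K_{m\times2}$ is the complete multipartite graph with $m$ parts of size two. We use two embedding theorems.

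\begin{lemma}[Shpectorov~\cite{Sh}]\label{lem:shpectorov}
A connected graph is an $\ell_1$-graph if and only if it is an isometric subgraph of a Cartesian product of halved cubes and cocktail party graphs.
\end{lemma}

\begin{lemma}[Roth and Winkler~\cite{RW}]\label{lem:rw}
A connected bipartite graph with at least two vertices is a partial cube if and only if its distance matrix has exactly one positive eigenvalue, counted with multiplicity.
\end{lemma}

A \emph{spherical representation} of a connected graph $\Gamma$ on $n$ vertices is a map $u\mapsto x_u\in\R^\nu$ such that, for some $R>0$,
\[
 \|x_u\|=R,\qquad \|x_u-x_v\|^2=2d(u,v)\qquad(u,v\in\Gamma).
\]
Then $d(u,v)=R^2-\langle x_u,x_v\rangle$, so $D$ has at most one positive eigenvalue. The mean and covariance of the representation are
\[
 \mu=\frac1n\sum_ux_u,\qquad \Sigma=\frac1n\sum_u(x_u-\mu)(x_u-\mu)^{\mathsf T},
\]
and the transmissions are
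\begin{equation}\label{eq:transmission}
 \Tr(u)=n\bigl(R^2-\langle x_u,\mu\rangle\bigr).
\end{equation}
We need the following representations, in which $\mathbf e_i$ is a standard basis vector:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{Graph}&\text{Vectors}&\text{Space}&R^2\\\hline
Q_N&\frac1{\sqrt2}(\chi_1(u),\ldots,\chi_N(u))&\R^N&N/2\\
\frac12Q_h&\frac12(\chi_1(u),\ldots,\chi_h(u))&\R^h&h/4\\
K_{m\times2}&\pm\mathbf e_i&\R^m&1\\
K_m&\mathbf e_i-\frac1m\one&\one^\perp\subset\R^m&(m-1)/m.
\end{array}
\end{equation}
The last two have mean zero and covariance $I/m$. Direct sums represent Cartesian products, and a representation restricts to any isometric subgraph. In particular, Lemmas~\ref{lem:shpectorov} and~\ref{lem:rw} show that every bipartite $\ell_1$-graph is a partial cube.

\section{Spectral restrictions}\label{sec:spectral}
When $\mu=0$, the negative eigenvalues of $D$ are those of $-n\Sigma$, so they coincide when $\Sigma$ is scalar. A nonzero mean requires a correction of rank one.

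\begin{lemma}\label{lem:criterion}
Let $\Gamma$ be a connected noncomplete graph on $n$ vertices, with a spherical representation in $\R^\nu$ whose covariance $\Sigma$ is nonsingular. Then $\Gamma\in\Z$ if and only if
\begin{equation}\label{eq:criterion}
 \Sigma=\sigma\left(I-\frac{\mu\mu^{\mathsf T}}{R^2+\sigma}\right)
\end{equation}
for some $\sigma>0$. In that case the distance eigenvalues are $\nu n\sigma$, $0$ and $-n\sigma$, with multiplicities $1$, $n-\nu-1$ and $\nu$.
\end{lemma}
\begin{proof}
The functions $f(u)=a+\langle b,x_u-\mu\rangle$, with $a\in\R$ and $b\in\R^\nu$, form a space $W$ containing the range of $D$. It has dimension $\nu+1$, because $\Sigma$ is nonsingular. We have
\[
 (Df)(u)=n\bigl(aR^2-\langle x_u,a\mu+\Sigma b\rangle\bigr).
\]
In the coordinates $(a,b)$, the restriction of $D/n+\sigma I$ to $W$ therefore has matrix
\[
 \begin{pmatrix}R^2+\sigma-\|\mu\|^2&-\mu^{\mathsf T}\Sigma\\-\mu&\sigma I-\Sigma\end{pmatrix}.
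\]
Subtracting $\mu^{\mathsf T}$ times the second block row turns the first row into $(R^2+\sigma,\,-\sigma\mu^{\mathsf T})$. For $\sigma\geq0$, the rank of the matrix is thus
\begin{equation}\label{eq:rank}
 1+\operatorname{rank}\left(\sigma I-\Sigma-\frac{\sigma\mu\mu^{\mathsf T}}{R^2+\sigma}\right).
\end{equation}
Taking $\sigma=0$ shows that $D$ has rank $\nu+1$ and range $W$. For $\sigma>0$, formula~\eqref{eq:rank} shows that $-n\sigma$ has multiplicity $\nu$ exactly when~\eqref{eq:criterion} holds.

If $\Gamma\in\Z$, its positive eigenvalue is simple, so its negative eigenvalue has multiplicity $\nu$. Conversely, under~\eqref{eq:criterion}, the remaining nonzero eigenvalue is $\nu n\sigma$, since $D$ has trace zero. If zero were not an eigenvalue, then $D+n\sigma I$ would be a symmetric matrix of rank one with positive entries and constant diagonal. All its entries would be equal, and $\Gamma$ would be complete.
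\end{proof}

Since $\|\mu\|\leq R$, the right side of~\eqref{eq:criterion} is positive definite. Hence nonsingularity need not be checked separately when we verify that identity.

\begin{theorem}\label{thm:bipartite}
A connected bipartite graph $\Gamma$ on $n$ vertices belongs to $\Z$ if and only if it is isomorphic to an isometric subgraph of some $Q_N$, where $N\geq2$ and no coordinate is constant, with the following properties for some integers $r$ and $\lambda$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Each coordinate equals one at exactly $r$ vertices.
\item Any two distinct coordinates both equal one at exactly $\lambda$ vertices.
\item The numbers $M=n-2r$ and $E=n-4(r-\lambda)$ satisfy
\begin{equation}\label{eq:diophantine}
 NM^2=E\bigl((N+1)n-E\bigr).
\end{equation}
\end{enumerate}
The nonzero distance eigenvalues are then $2N(r-\lambda)$ and $-2(r-\lambda)$, and
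\begin{equation}\label{eq:weights}
 \Tr(u)=Nr+M|u|.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rw}, in both directions we may assume that $\Gamma$ is an isometric subgraph of $Q_N$ with no constant coordinate and $N\geq2$. It then has edges in all $N$ directions. So it is not complete, and the representation in~\eqref{eq:table} has nonsingular covariance, with $\Sigma_{ii}=\frac12-\mu_i^2$. The diagonal entries of~\eqref{eq:criterion} say that
\begin{equation}\label{eq:diagonal}
 \mu_i^2=\left(\frac12-\sigma\right)\frac{N+2\sigma}{N}.
\end{equation}

Suppose that~\eqref{eq:criterion} holds. After complementing some coordinates, all $\mu_i$ are equal by~\eqref{eq:diagonal}. All off-diagonal entries of $\Sigma$ are then equal too, which gives (i) and (ii).

Now assume (i) and (ii). Then $\mu_i=M/(\sqrt2\,n)$. Two distinct coordinates differ at $2(r-\lambda)$ vertices, so
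\[
 \Sigma_{ii}-\Sigma_{ii'}=\frac{2(r-\lambda)}n=\frac{n-E}{2n}\qquad(i\ne i').
\]
This number is positive because $\Sigma$ is positive definite. Thus~\eqref{eq:criterion} holds exactly when $\sigma=(n-E)/(2n)$ and~\eqref{eq:diagonal} holds. Substitution turns~\eqref{eq:diagonal} into~\eqref{eq:diophantine}. Lemma~\ref{lem:criterion} gives the eigenvalues. Finally, coordinate $i$ contributes $r$ to $\Tr(u)$ if $u_i=0$, and $n-r$ if $u_i=1$.
\end{proof}

\section{Exact realization of vertex weights}\label{sec:weights}
The factors in Lemma~\ref{lem:shpectorov} have different variances in general, so their product need not lie in $\Z$. We will correct the variances by weighting the vertices. This section shows how to simulate such weights in an unweighted graph. We begin with a way of changing a sparse set of fibres.

\begin{lemma}\label{lem:fibres}
Let $H$ be a connected graph and $B$ a Hamming graph with at least two vertices. Let $C\subseteq B$ have pairwise distances at least three. For $y\in C$, let $H_y$ be either empty or an isometric subgraph of $H$. Then
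\[
 \bigl(H\times(B\setminus C)\bigr)\cup\bigcup_{y\in C}\bigl(H_y\times\{y\}\bigr)
\]
is an isometric subgraph of $H\cp B$. In particular, $B\setminus C$ is isometric in $B$.
\end{lemma}
\begin{proof}
Take vertices $(v,y)$ and $(v',y')$ of this subgraph. If $y=y'$, use a shortest path in the fibre. Otherwise, note that a vertex of $B$ at distance at least two from $y'$ has two neighbours closer to $y'$, obtained by changing different coordinates. These neighbours are at distance two, so one of them is outside $C$. Hence some shortest path from $y$ to $y'$ has no internal vertex in $C$. This path contains a vertex $y''\notin C$, since no two vertices of $C$ are adjacent. Follow it to $y''$ with first coordinate $v$, move from $v$ to $v'$ in the full fibre over $y''$, and continue to $y'$.
\end{proof}

Call a nonempty subset of a Hamming graph \emph{balanced} if every set of at most two coordinates is uniformly distributed on it. This is the condition for an orthogonal array of strength two. Disjoint unions and products of balanced sets are balanced.

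Let $m\geq5$ be prime and $e\geq1$. Identify the vertices of $K_m^{m^e}$ with the functions $\F_m^e\to\F_m$. Let $L_e$ be the space of affine functions and put $C_e=L_e^\perp$. An affine function can take arbitrary values at any two points. Consequently every coset of $L_e$ is balanced, and $C_e$ has minimum distance at least three. Every polynomial of degree at most two sums to zero over $\F_m^e$, because $m-1>2$. Therefore
\[
 L_e\subseteq C_e,\qquad |L_e|=m^{e+1},\qquad |C_e|=m^{m^e-e-1}.
\]

\begin{lemma}\label{lem:chain}
Let $m\geq5$ be prime, $g\geq1$, $B=K_m^{mg}$ and $\varepsilon=(1-m^{-2})^g$. There are balanced isometric subgraphs $B(\theta)\subseteq B$, for $0<\theta\leq1$, which increase with $\theta$ and satisfy
\[
 \theta\leq|B(\theta)|/|B|<\theta+\varepsilon.
\]
\end{lemma}
\begin{proof}
Write $y\in B$ as $(y_1,\ldots,y_g)$ with $y_i\in K_m^m$, and put $S(y)=\{i:y_i\in C_1\}$. Both $C_1$ and its complement are unions of cosets of $L_1$. Hence each cell $\{y:S(y)=S\}$ is balanced and has at most $\varepsilon|B|$ elements. List the cells in order of nondecreasing $|S|$. Let $B(\theta)$ be the shortest initial union with at least $\theta|B|$ elements. Only isometry remains to be checked.

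The sets $S$ used in $B(\theta)$ form a family closed under taking subsets. Given $y,y'\in B(\theta)$, change the blocks $y_i$ to $y_i'$ one at a time, along shortest paths in $K_m^m$. First treat the indices in $S(y)$. Next treat those outside $S(y)\cup S(y')$, using paths that avoid $C_1$; these exist by Lemma~\ref{lem:fibres}. Finally treat those in $S(y')\setminus S(y)$. Every intermediate word $z$ satisfies $S(z)\subseteq S(y)$ in the first two stages, and $S(z)\subseteq S(y')$ in the last.
\end{proof}

Lemma~\ref{lem:chain} approximates prescribed weights with an exponentially small error. Lemma~\ref{lem:fibres} lets us change a polynomially small proportion of the fibres, which is enough to remove that error.

\begin{theorem}\label{thm:weights}
Fix a prime $m\geq5$, a number $c\in(0,1)$, and a connected graph $F$ with isometric subgraphs $F_1\subseteq\cdots\subseteq F_q=F$. Fix also a list $G_1,\ldots,G_f$ of isometric subgraphs of $F$ covering every vertex exactly $\gamma$ times. For every sufficiently large $j$, the following holds.

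If $a_1,\ldots,a_q$ are positive integers with sum $A\leq j^2$ and with $a_i\geq cA$ for all $i$, then $F\cp K_m^j$ has an isometric subgraph $\Gamma$ such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item each set $\Gamma^v=\{y:(v,y)\in\Gamma\}$, for $v\in F$, is balanced, and $|\Gamma^v|$ is proportional to $\sum_{i:\,v\in F_i}a_i$;
\item for some $y$, the fibre over $y$ is $G_1$, and $\deg_\Gamma(v,y)-\deg_{G_1}(v)$ is independent of $v\in G_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $e$ maximal with $2m^e\leq j$, and put
\[
 g=\lfloor m^{e-1}/2\rfloor,\qquad B=K_m^{mg},\qquad B'=K_m^{m^e},\qquad \varepsilon=(1-m^{-2})^g.
\]
Since $mg+m^e\leq j$, it suffices to construct $\Gamma$ in $F\cp B\cp B'$. Taking the product with the remaining factors $K_m$ preserves all the assertions.

Let $B_i=B\bigl((a_i+\cdots+a_q)/A\bigr)$ be given by Lemma~\ref{lem:chain}, and put $\beta_i=|B_i|$ and $\beta_{q+1}=0$. Then $B=B_1\supseteq\cdots\supseteq B_q$ and
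\begin{equation}\label{eq:approximation}
 \beta_q\geq c|B|,\qquad
 \left|\frac{\beta_i-\beta_{i+1}}{|B|}-\frac{a_i}A\right|\leq\varepsilon.
\end{equation}
The graph $H=\bigcup_i(F_i\times B_i)$ is isometric in $F\cp B$. Indeed, suppose that $(v,y)\in F_i\times B_i$ and $(v',y')\in F_{i'}\times B_{i'}$, where $i\leq i'$. Move from $y$ to $y'$ inside $B_i$, and then from $v$ to $v'$ inside $F_{i'}$. For each $v$, the set $H^v=\{y:(v,y)\in H\}$ is one of the $B_i$, and it has size $\sum_{i:\,v\in F_i}(\beta_i-\beta_{i+1})$.

The graph $B'$ is a union of $T=m^{m^e-e-1}$ cosets of $L_e$, and $T_0=T/m^{e+1}$ of them lie in $C_e$. Put $w=\lceil(T-T_0)/\beta_q\rceil$. For large $j$ we have $\beta_q\leq m^{m^e/2}\leq T_0/2$, and hence
\begin{equation}\label{eq:room}
 T_0/2\leq T-w\beta_q\leq T_0.
\end{equation}
In particular, $w|B|\leq T/c$. Define integers
\[
 \Lambda=\left\lceil\left(1+\frac\varepsilon c\right)\frac{w|B|}A\right\rceil+\gamma,\qquad
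 t_i=\Lambda a_i-w(\beta_i-\beta_{i+1})-\gamma\delta_{iq},
\]
where $\delta_{iq}$ is the Kronecker delta. Since $a_i\geq cA$, the estimate~\eqref{eq:approximation} gives $t_i\geq0$. Summing over $i$, we obtain
\begin{equation}\label{eq:demand}
 f+\sum_it_i\leq f+\frac{\varepsilon T}{c^2}+(\gamma+1)j^2\leq\frac{T_0}2
\end{equation}
for large $j$. The last inequality holds because $\varepsilon m^{e+1}\to0$ and $j<2m^{e+1}$.

We now assign to each coset of $L_e$ a subgraph of $H$, to serve as the fibre of $\Gamma$ over all points of that coset. By~\eqref{eq:room}, we can select $T-w\beta_q$ cosets inside $C_e$. Assign $F_i\times B_q$ to $t_i$ selected cosets, for each $i$. Assign each of $G_1\times B_q,\ldots,G_f\times B_q$ to one further selected coset, and assign the empty set to the other selected cosets. There is room for this by~\eqref{eq:room} and~\eqref{eq:demand}. Assign $H$ to the $w\beta_q$ unselected cosets. All the nonempty assigned graphs are isometric subgraphs of $H$, so $\Gamma$ is isometric by Lemma~\ref{lem:fibres}.

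Each $\Gamma^v$ is a disjoint union of products of a set $B_i$ with a coset of $L_e$, and is therefore balanced. Its size is
\[
 |L_e|\,\beta_q\Bigl(\gamma+\sum_{i:\,v\in F_i}\bigl(w(\beta_i-\beta_{i+1})+t_i\bigr)\Bigr)
 =|L_e|\,\beta_q\Lambda\sum_{i:\,v\in F_i}a_i.
\]
This proves (a). For (b), take $y=(y_1,y_2)$, with $y_1\in B_q$ and with $y_2$ in the coset assigned $G_1\times B_q$. The fibre over $y$ is $G_1$. All neighbours of $y_2$ lie outside $C_e$ and are assigned $H\supseteq F\times B_q$. Thus
\[
 \deg_\Gamma(v,y)=\deg_{G_1}(v)+\deg_{B_q}(y_1)+(m-1)m^e.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{A biased distribution on a halved cube}
We must lower the variance of a halved cube from $1/4$ to about $1/m$, using weights of the form allowed by Theorem~\ref{thm:weights}. For even $r$, let
\[
 U_r=\{u\in\tfrac12Q_h:|u|\leq r\}.
\]
This ball is isometric. To see this, regard two distinct words as sets. If neither contains the other, exchange one element of the first for an element of the second. Otherwise delete two elements from the larger set. In either case the elements can be chosen to reduce the distance by one, and no weight increases.

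\begin{lemma}\label{lem:mixture}
Let $m\geq5$ and $\eta_0=\sqrt{1-4/m}$. For every sufficiently large even $h$, there are even integers $r_1<r_2<r_3<r_4=h$ and affine functions $\pi_1,\ldots,\pi_4$ with rational coefficients and sum one, with the following property. For all $\eta$ in a neighbourhood of $\eta_0$, the numbers $\pi_s(\eta)$ are positive, and the mixture of the uniform distributions on $U_{r_s}$ with these coefficients satisfies
\begin{equation}\label{eq:moments}
 \E\chi_i=\eta,\qquad \E\chi_i\chi_{i'}=1-\frac4m\qquad(i\ne i').
\end{equation}
\end{lemma}
\begin{proof}
Put $p=(1-\eta_0)/2$, so that $0<p<1/2$ and $p(1-p)=1/m$. Let $r_1,r_2,r_3$ be even integers nearest to $hp-\sqrt h$, $hp$ and $hp+\sqrt h$. For $2\leq w\leq r_3$, the ratio $\binom h{w-2}/\binom hw$ is bounded above by a constant less than one, uniformly in large $h$. Hence $\E(r_s-|u|)^2$ is bounded when $u$ is uniform on $U_{r_s}$ and $s\leq3$. With $\xi=(|u|-hp)/\sqrt h$, the three pairs $(\E\xi,\E\xi^2)$ therefore converge to
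\[
 (-1,1),\qquad(0,0),\qquad(1,1).
\]
For large $h$, they span a triangle with $(0,1/m)$ in its interior.

For distributions invariant under permutations of the coordinates, the pairs $(\E\xi,\E\xi^2)$ and $(\E\chi_1,\E\chi_1\chi_2)$ are related by an invertible affine map. Independent bits with mean $p$ show that this map sends $(0,1/m)$ to $P=(\eta_0,1-4/m)$. Let $P_s\in\mathbb Q^2$ be the value of $(\E\chi_1,\E\chi_1\chi_2)$ on $U_{r_s}$. Then $P$ is interior to the triangle $P_1P_2P_3$. Choose a rational constant $\pi_4>0$ so small that $(P-\pi_4P_4)/(1-\pi_4)$ is also interior. The equations
\[
 \sum_{s=1}^4\pi_s=1,\qquad\sum_{s=1}^4\pi_sP_s=\left(\eta,1-\frac4m\right)
\]
determine $\pi_1,\pi_2,\pi_3$ as affine functions of $\eta$ with rational coefficients. They are positive at $\eta_0$.
\end{proof}

\subsection{Nonbipartite hosts}
\begin{proposition}\label{prop:general}
Let $G$ be an $\ell_1$-graph and $k\geq1$. There is a nonbipartite graph $\Gamma\in\Z$, with at least $k$ distinct transmissions, that contains a convex copy of $G$ on which $\deg_\Gamma-\deg_G$ is constant.
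\end{proposition}
\begin{proof}
A product of halved cubes embeds isometrically in one halved cube. Halved cubes and cocktail party graphs with at least two parts embed isometrically in larger graphs of the same kind. By Lemma~\ref{lem:shpectorov}, we may therefore regard $G$ as an isometric subgraph of
\[
 F=\tfrac12Q_h\cp(K_{m\times2})^b,
\]
where $m\geq5$ is prime, $b$ is a positive multiple of $m-1$, and $h$ is a multiple of $4(m-1)$. Take $h\geq2k$ large enough for Lemma~\ref{lem:mixture}, and put $F_s=U_{r_s}\cp(K_{m\times2})^b$ for $1\leq s\leq4$. Let $G_1=G,G_2,\ldots,G_f$ list the images of $G$ under all automorphisms of $F$. They cover every vertex equally often, since $F$ is vertex-transitive.

The integer $m(m-4)=(m-2)^2-4$ is positive and is not a square. Thus the Pell equation $x^2-4m(m-4)Y^2=1$ has infinitely many positive solutions. Infinitely many satisfy $x\equiv1\pmod{2(m-1)}$, because the fundamental unit has finite order modulo $2(m-1)$. Writing $x=2X+1$, we obtain arbitrarily large $X$ with
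\[
 X(X+1)=m(m-4)Y^2,\qquad m-1\mid X.
\]
For such a solution, set
\[
 j=\frac{X-mh/4-mb}{m-1}\in\mathbb Z,\qquad \eta=\frac{(m-4)Y}X.
\]
Then
\begin{equation}\label{eq:eta}
 \eta^2=\left(1-\frac4m\right)\frac{X+1}X,
\end{equation}
so $\eta\to\eta_0$ as $X\to\infty$. For a suitable positive integer $N_0$ independent of $X$, the numbers
\[
 a_s=N_0X\pi_s(\eta)/|F_s|
\]
are integers. Each $a_s/X$ tends to a positive limit. Hence, for large $X$, they satisfy the hypotheses of Theorem~\ref{thm:weights} with a fixed $c$. Let $\Gamma\subseteq F\cp K_m^j$ be the resulting graph. Part (b) of that theorem gives the required convex copy of $G$.

Represent $\Gamma$ by the direct sum of the representations in~\eqref{eq:table}. Its squared radius is
\[
 R^2=\frac h4+b+\frac{(m-1)j}m=\frac Xm.
\]
Choose a vertex of $\Gamma$ uniformly. By part (a), its halved-cube coordinate has the distribution in Lemma~\ref{lem:mixture}. Its cocktail party coordinates are uniform, and are independent of each other and of that coordinate. Given all these coordinates, the coordinates in $K_m^j$ are uniform and pairwise independent. Consequently~\eqref{eq:moments} gives
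\[
 \mu=\frac\eta2\one_h\oplus0,\qquad
 \Sigma=\frac1mI+\frac14\left(1-\frac4m-\eta^2\right)(J_h\oplus0).
\]
By~\eqref{eq:eta}, we have $1-4/m-\eta^2=-\eta^2/(X+1)$. It follows that
\[
 \Sigma=\frac1mI-\frac{\mu\mu^{\mathsf T}}{X+1},
\]
which is~\eqref{eq:criterion} with $\sigma=1/m$.

The graph $\Gamma$ projects onto $F$, so it is not complete. Thus $\Gamma\in\Z$ by Lemma~\ref{lem:criterion}. The construction in Theorem~\ref{thm:weights} has full fibres $F$, so $\Gamma$ contains triangles. By~\eqref{eq:transmission}, a vertex with halved-cube coordinate $u$ has transmission
\[
 |\Gamma|\left(R^2-\frac\eta4\bigl(h-2|u|\bigr)\right).
\]
Since $\eta>0$, this takes $h/2+1\geq k$ distinct values.
\end{proof}

\subsection{Bipartite hosts}
By~\eqref{eq:diagonal}, a bipartite member of $\Z$ cannot have both biased and unbiased coordinates. We therefore start from a whole hypercube, and delete a sparse set that gives all coordinates the same small bias.

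\begin{proposition}\label{prop:cube}
Let $G$ be a partial cube. For every sufficiently large $N$, there are an integer $n$ with $2^{N-1}<n<2^N$ and at least $2^{2^N/(5N^7)}$ isometric subgraphs $\Gamma\subseteq Q_N$ of order $n$ with the following properties. The graph $\Gamma$ belongs to $\Z$, has diameter $N$ and exactly $N+1$ distinct transmissions, and contains a convex copy of $G$ on which $\deg_\Gamma-\deg_G$ is constant.
\end{proposition}
\begin{proof}
Embed $G$ isometrically in $Q_h$ with $h\geq2$, and write $Q_N=Q_h\cp Q_j$. Throughout the proof $h$ is fixed, $N$ is large, and projections are taken onto $Q_j$. Let $\mathcal S$ be the family of coordinate sets of size one or two, so $|\mathcal S|\leq N^2$. Put $\chi_S=\prod_{i\in S}\chi_i$ and $\widehat P(S)=\sum_{u\in P}\chi_S(u)$ for $P\subseteq Q_N$.

Let $K$ be the power of two with $2N^2<K\leq4N^2$. For a positive integer $z$, set
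\[
 n=4K\bigl(1+2z+(N+1)z^2\bigr),\qquad M=4K\bigl(1+(N+1)z\bigr),\qquad E=4KN.
\]
Then $(N+1)n-E=4K(1+(N+1)z)^2$, so~\eqref{eq:diophantine} holds. Take $z$ maximal subject to $n\leq2^N(1-N^{-5})$. Since $z\leq2^{N/2}$, increasing $z$ by one changes $n$ by $O(N^32^{N/2})$. Therefore
\begin{equation}\label{eq:deficit}
 2^N/N^5\leq2^N-n\leq2^{N+1}/N^5.
\end{equation}
We will arrange that
\begin{equation}\label{eq:target}
 |\Gamma|=n,\qquad \widehat\Gamma(S)=M\quad(|S|=1),\qquad \widehat\Gamma(S)=E\quad(|S|=2).
\end{equation}
These equations imply conditions (i)--(iii) of Theorem~\ref{thm:bipartite}, with the same $M$ and $E$.

For each $S\in\mathcal S\cup\{\emptyset\}$ there is a subspace $V_S\subseteq\ker\chi_S$ of size $K$ with two properties: no $\chi_{S'}$ with $S'\in\mathcal S\setminus\{S\}$ is trivial on it, and every nonzero element projects to a word of weight at least three. Indeed, choose $\log_2K$ generators independently and uniformly from $\ker\chi_S$. The first property fails with probability at most $N^2/K<1/2$. A ball of radius two in $Q_j$ has at most $N^2$ points. So the probability that some nontrivial combination of the generators projects to weight at most two is at most $2KN^22^{-j}<1/2$.

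Call a coset of $V_S$ a \emph{brick}. If $S\in\mathcal S$ and $\chi_S=\pm1$ on the coset, we say that it has \emph{type} $(S,\pm)$. Such a brick $P$ has $\widehat P(S)=\pm K$, and $\widehat P(S')=0$ for the other $S'\in\mathcal S$. Cosets of $V_\emptyset$ have \emph{neutral} type, and all these sums vanish for them.

Fix a shortest path in $Q_j$ from the zero word to the all-ones word. We can place bricks of any prescribed types, with at most $5\cdot2^N/N^5$ points in total, so that their points project off this path and to pairwise distances at least three. Place them one at a time. At each stage at most $6\cdot2^N/N^3$ points of $Q_j$ are forbidden. A uniformly random brick of the next type projects onto a forbidden point with probability at most
\[
 2K\cdot\frac{6\cdot2^N}{N^3\,2^j}\leq\frac{48\cdot2^h}N<1.
\]

Begin with a neutral brick, with projection $P_0$, and delete $(Q_h\setminus G)\times P_0$ from $Q_N$. The size of this set and its sums over $\mathcal S$ are multiples of $K$, of absolute value at most $2^hK$. The numbers $M$ and $E$ are also multiples of $K$. We can therefore obtain the required values of $\widehat\Gamma(S)$ by deleting $T_1=O(N^32^{N/2})$ further bricks of suitable types $(S,\pm)$. To obtain the required order, it remains to delete
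\[
 T_2=\frac{2^N-n}K-|Q_h\setminus G|-T_1
\]
neutral bricks. This is an integer, and $T_2\geq2^N/(5N^7)$ by~\eqref{eq:deficit}. Place $2T_2$ further neutral bricks and delete any $T_2$ of them. In all, at most $K+2(2^N-n)<5\cdot2^N/N^5$ points have been placed, as permitted. We obtain $\binom{2T_2}{T_2}\geq2^{T_2}$ distinct sets $\Gamma$ satisfying~\eqref{eq:target}.

Every fibre of $\Gamma$ is $Q_h$, or $G$, or $Q_h$ with one vertex removed. By Lemma~\ref{lem:fibres}, first the last of these graphs and then $\Gamma$ itself is isometric. The fibres over the reserved path are full. Hence $\Gamma$ contains words of every weight from $0$ to $N$, has diameter $N$, and has no constant coordinate. Theorem~\ref{thm:bipartite} gives $\Gamma\in\Z$, and~\eqref{eq:weights} gives $N+1$ transmissions because $M>0$. The fibre over a point of $P_0$ is a convex copy of $G$. All neighbouring fibres are full, so $\deg_\Gamma-\deg_G=j$ on this copy.
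\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a tree with at least $k$ distinct valencies. Then $G\cp T$ is an $\ell_1$-graph with at least $k$ distinct valencies, and it contains $G$ as a convex subgraph. Apply Proposition~\ref{prop:general} to $G\cp T$. If $G$ is bipartite, then $G\cp T$ is a partial cube, and we may instead apply Proposition~\ref{prop:cube} with $N\geq k$. In both cases the host has at least $k$ transmissions. It has at least $k$ valencies, because the degrees on $G\cp T$ are shifted by a constant. A convex subgraph of a convex subgraph is convex, which proves (i).
\end{proof}

\section{Consequences for bipartite graphs}\label{sec:consequences}
For bipartite graphs the hypothesis of Theorem~\ref{thm:main} is also necessary. Eigenvalue interlacing is then the only obstruction to a convex embedding.

\begin{corollary}\label{cor:convex}
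For a connected bipartite graph $G$ with at least two vertices, these conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $G$ is a convex subgraph of a bipartite member of $\Z$.
\item $G$ is an isometric subgraph of a member of $\Z$.
\item The distance matrix of $G$ has exactly one positive eigenvalue.
\item $G$ is a partial cube.
\end{enumerate}
\end{corollary}
\begin{proof}
Convex subgraphs are isometric, so (i) implies (ii). Under (ii), the distance matrix of $G$ is a nonzero principal submatrix, of trace zero, of a matrix with one positive eigenvalue. Interlacing gives (iii). Lemma~\ref{lem:rw} gives (iv) from (iii), and Proposition~\ref{prop:cube} gives (i) from (iv).
\end{proof}

\begin{corollary}\label{cor:sharp}
A bipartite member of $\Z$ with diameter $d$ has at most $d+1$ distinct transmissions, and they form an arithmetic progression. The bound is attained for every sufficiently large $d$.
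\end{corollary}
\begin{proof}
In the embedding of Theorem~\ref{thm:bipartite}, the weights of the vertices form an interval of integers, by connectivity. Two weights differ by at most $d$. Now use~\eqref{eq:weights}. Proposition~\ref{prop:cube} supplies the graphs attaining the bound.
\end{proof}

\begin{corollary}\label{cor:count}
For infinitely many $n$, the class $\Z$ contains at least $2^{n/(\log_2n)^8}$ pairwise nonisomorphic bipartite graphs of order $n$, each with more than $\log_2n$ distinct transmissions.
\end{corollary}
\begin{proof}
Let $uv$ be an edge of an isometric subgraph of $Q_N$. The coordinate in which $u$ and $v$ differ separates the vertices closer to $u$ from those closer to $v$. Thus an isometric embedding with no constant coordinate is determined by the graph, up to an automorphism of $Q_N$. Each isomorphism class therefore occurs at most $2^NN!$ times in Proposition~\ref{prop:cube}. Since $2^{N-1}<n<2^N$, we have $2^{2^N/(5N^7)}/(2^NN!)\geq2^{n/(\log_2n)^8}$ for large $N$.
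\end{proof}

\section{Concluding remarks and open questions}\label{sec:questions}
Theorem~\ref{thm:main} gives a negative answer to both forms of Question~\ref{q:main}. The number three is the least possible here, since a connected graph with two distinct distance eigenvalues is complete. Our constructions depend on a large kernel and a large diameter, and this suggests the first of three further questions.

\begin{question}
Is the number of distinct transmissions bounded for connected graphs of a fixed diameter with three distinct distance eigenvalues?
\end{question}

Corollary~\ref{cor:sharp} gives a bound for the bipartite members of $\Z$. In diameter two, $D=2(J-I)-A$, where $A$ is the adjacency matrix, and transmissions determine valencies. That case is close to de Caen's original question.

\begin{question}
Which connected graphs are convex subgraphs of members of $\Z$?
\end{question}

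Every $\ell_1$-graph qualifies, and having at most one positive distance eigenvalue is necessary. The two conditions agree for bipartite graphs, but they differ in general~\cite{DL}. A natural test case is the Cartesian product of the Gosset graph with a large cocktail party graph.

\begin{question}
What is the largest number of distinct transmissions of a member of $\Z$ with at most $n$ vertices?
\end{question}

Proposition~\ref{prop:cube} gives more than $\log_2n$ for all large $n$. We do not know whether the correct order is logarithmic.

\end{document}
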